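\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Gd}{\mathbf{Graph}_d}

\title{A nearly optimal regularity lemma for bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a polylogarithmic factor, the best boundary threshold in
the Elek--Lippner decomposition of a bounded degree graph into
$(\ep,\lambda,\de)$-quasihomogeneous pieces. It is $\ep=\lambda\de^2$,
whereas an energy increment argument gives $\lambda\de^3$.
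\end{abstract}

\section{Introduction}

We begin with the terminology of Elek and Lippner \cite{EL}. Let $d\ge2$, and
let $\Gd$ be the class of finite connected simple graphs with degrees at most
$d$. List the rooted balls of degree at most $d$ as $\alpha_1,\alpha_2,\dots$,
and let $r_i\geq1$ be the radius belonging to $\alpha_i$. Write
$p_G(\alpha_i)$ for the proportion of vertices of $G$ whose $r_i$-ball is
isomorphic to $\alpha_i$. The {\bf statistical distance} of two graphs,
connected or not, is
$$d_s(G,H)=\sum_{i\ge1}2^{-i}|p_G(\alpha_i)-p_H(\alpha_i)|.$$

\begin{defin}
A graph $G$ on $n$ vertices is $(\ep,\lambda,\de)$-quasihomogeneous if
$d_s(G,G[S])\le\de$ whenever $|S|\ge\lambda n$ and at most $\ep n$ edges
leave $S$.
\end{defin}

Elek and Lippner \cite[Theorem 1(1)]{EL} proved that deleting a
$\de$-fraction of the edges splits every large $G\in\Gd$ into boundedly many
$(\ep,\lambda,\de)$-quasihomogeneous parts and a small remainder. They argue
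by compactness and obtain no value for $\ep=\ep(\de,\lambda)$. Angel and
Szegedy found the statement independently, see \cite[Section 5.5]{L1}, and an
effective proof by energy increment appears in \cite[Chapter 21]{L2}. In an
argument of this kind, splitting off a violating set gains about
$\lambda\de^2$ in energy and costs $\ep$ edges per vertex. With a budget of
$\de$ this leads to $\ep$ of order $\lambda\de^3$. We know of no better
earlier bound. (A different regularity lemma, Alon's approximation by graphs
of bounded size, has no computable bound \cite{LTV}.)

Our main theorem has the correct power of $\de$. We write $\log$ for $\log_2$.

\begin{theorem}\label{main}
Let $0<\de\le1/4$, $m=\lceil\log(1/\de)\rceil+3$ and
$D=\sum_{i\le m}2^{-i}d^{r_i}$. There is $K=2^{O(\log^2(1/\de))}$ such that
every $G\in\Gd$ with $n\ge2$ vertices splits, after the deletion of at most
$\de|E(G)|$ edges, into vertex disjoint graphs $G_1,\dots,G_K,G_\emptyset$
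with the following properties.
\begin{itemize}
\item $G_\emptyset$ has no edges and fewer than $\de n$ vertices.
\item Each non-empty $G_i$ has more than $\de n/(10dK)$ vertices.
\item For every $\lambda>0$, each non-empty $G_i$ is
$(\ep,\lambda,\de)$-quasihomogeneous with
$$\ep=\frac{\lambda\de^2}{D\log^{A_0}(D/\de)},$$
where $A_0$ is an absolute constant.
\end{itemize}
\end{theorem}

If the balls are listed by non-decreasing radius, then $r_i=O(\sqrt i)$,
because there are at least $r$ rooted paths of radius $r$. In that case $D$ is
bounded in terms of $d$, and $\ep=\Omega_d(\lambda\de^2/\log^{A_0}(1/\de))$.
Conversely, for $d\ge3$ and $\lambda\le1/2$ one must have
$\ep=O(\lambda\de^2)$, even for trees and however large $K$ is
(Theorem \ref{sharp}). Note also that a single partition serves all $\lambda$,
and that $G$ need not be large.

The proof works for arbitrary vertex labels in place of neighbourhood types.
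Let $\partial_US$ denote the number of edges between $S$ and $U\setminus S$.

\begin{theorem}\label{general}
Let $G=(V,E)$ have degrees at most $d$, let $f:V\to\R^m$ satisfy $|f|\le1$,
and let $0<\eta,\de\le1/4$. Then $V$ has a partition with at most $\eta|V|$
crossing edges in which every part $U$ has a vector $\theta_U$ with
$$\Big|\sum_{x\in S}(f(x)-\theta_U)\Big|\le\de|S|+t\,\partial_US
\quad\text{for all }S\subseteq U,$$
where $t=\eta^{-1}\big(m+\log\frac d{\eta\de}\big)^{O(1)}$.
\end{theorem}

An expander decomposition, as in \cite{SW}, gives such an inequality with a
factor in $t$ that grows with $|V|$. Energy increment gives a factor $1/\de$,
since it cuts wherever the local average of $f$ drifts. We cancel the drift
instead, by leaving small clusters out of $U$ at a rate that varies from place
to place.

Section \ref{flows} contains the facts on flows that we need. Section
\ref{four} constructs one good part, and Theorems \ref{main} and \ref{general}
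are deduced in Section \ref{proofsec}. Along the way we use several known
techniques: trimming \cite{SW}, region growing \cite{LR,GVY}, randomized
rounding \cite{RT}, and a coarse energy increment.

\section{Flows}\label{flows}
\subsection{Weighted graphs}

In a weighted graph each edge has a weight $c_e\ge0$. Parallel edges are
allowed. For $X\subseteq W$ let $\partial_WX$ be the weight of the edges
between $X$ and $W\setminus X$. We omit $W$ when it is the whole vertex set.
The {\bf cut} of a partition is the weight of the edges joining different
parts. For functions with values in a Euclidean space put
$$g(X)=\sum_{x\in X}g(x),\qquad\langle g,w\rangle=\sum_xg(x)\cdot w(x),$$
$$\TV_W(w)=\sum_{xy\subseteq W}c_{xy}|w(x)-w(y)|.$$
For real $w$ we have the coarea formula $\TV_W(w)=\int\partial_W\{w>t\}\,dt$.

A {\bf flow} $\varphi$ is an antisymmetric function on oriented edges, with
real or vector values. Its net outflow at $x$ is $\dv\varphi(x)$. It has
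{\bf congestion} $M$ if $|\varphi_e|\le Mc_e$ for all $e$. The maximum of
$\langle\dv\varphi,w\rangle$ over such flows is $M\,\TV(w)$. By the max-flow
min-cut theorem, a real function $g$ of sum zero is the divergence of a flow
of congestion $M$ if and only if $g(X)\le M\partial X$ for all $X$.

\subsection{Attached sets}

A weighted graph $A$ is {\bf grounded} if each vertex $x$ is joined to an
extra vertex $*$ by an edge of weight $o(x)\ge0$. Put
$\partial^+T=\partial_AT+o(T)$. A set $S\subseteq A$ is {\bf $M$-attached} if
$$|T|\le M(\partial_ST+o(T))\quad\text{for all }T\subseteq S.$$
Equivalently, all vertices of $S$ can simultaneously send one unit to $*$
inside $S\cup\{*\}$ with congestion $M$. Disjoint unions of $M$-attached sets
are $M$-attached.

\begin{lemma}\label{trim}
There is $T\subseteq A$ such that $M\partial^+T\le|T|$ and $A\setminus T$ is
$M$-attached.
\end{lemma}
\begin{proof}
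Let $T$ maximize $|T|-M\partial^+T$. The maximum is non-negative. Adding to
$T$ a set that violates the condition for $A\setminus T$ would increase it.
\end{proof}

\subsection{Heights}

\begin{lemma}\label{height}
Let $A$ be grounded, and let $\mu\ge0$ satisfy $\mu(T)\le M\partial^+T$ for
all $T\subseteq A$. Give the edges of $A$ lengths $\ell_e\ge0$, and the edges
at $*$ length $0$. Then there are a function $h\ge0$ with $h(*)=0$ and an
acyclic flow of congestion $2M$ with divergence $\mu$ on $A$ such that
\begin{enumerate}
\item the flow passes from $x$ to $y$ only if $h(x)-h(y)\ge\ell_{xy}$;
\item $\int_0^s\partial^+\{h>t\}\,dt\le2\sum c_e\ell_e$ for all $s\ge0$, where
the sum is over the edges having an endpoint with $h\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the flows with this congestion and divergence, take an acyclic one
minimizing $\sum\ell_e|\varphi_e|$. Complementary slackness gives $h$ with
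$h(*)=0$ such that (1) holds, and such that $xy$ is saturated from $x$ to $y$
whenever $h(x)-h(y)>\ell_{xy}$. All flow ends at $*$, so $h\ge0$ at every
vertex carrying flow. We may therefore replace $h$ by $\max(h,0)$.

Let $T=\{h>t\}$ with $t\ge0$. No flow enters $T$, so the outflow is
$\mu(T)\le M\partial^+T$. Hence saturated edges make up at most half of
$\partial^+T$. An unsaturated edge $e$ leaves $\{h>t\}$ only for $t$ in an
interval of length at most $\ell_e$. Integrating gives (2).
\end{proof}

The next lemma says that attached sets detect all test functions of bounded
variation, once a part of the graph is discarded.

\begin{lemma}\label{detect}
Let $A$ be non-empty and $M$-attached, $M\ge1$. Suppose that $g:A\to\R$
satisfies $|g(S)|\le\gamma(|A|+\partial_AS)$ for every $2M$-attached $S$. Then
there is $Y\subseteq A$ with $|Y|\ge|A|/2$ and $\partial_AY\le|A|/(2M)$ such
that $\langle g,u\rangle\le100M\gamma|Y|$ for every $u:Y\to[-1,1]$ with
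$\TV_Y(u)\le|Y|$.
\end{lemma}
\begin{proof}
Let $w:A\to[-1,1]$ maximize $\langle g,w\rangle-17M\gamma\TV_A(w)$. Apply
Lemma \ref{height} with $\mu=1$ and $\ell_{xy}=|w(x)-w(y)|$. Take the least
$s\ge0$ with $\partial^+\{h>s\}\le|A|/(2M)$, and put $Y=\{x\in A:h(x)\le s\}$.
Since $A$ is $M$-attached, $|Y|\ge|A|/2$. Let $\tau=\TV_Y(w)+|A|/M$. The
integral in (2) is at most $2\tau$, so
$$s|A|\le4M\tau,\qquad\TV_Y(h)\le2\tau.$$
By (1), flow can leave the sets $Y\cap\{h\le t\}$ and $Y\cap\{h+w\le t\}$ only
to $*$. These sets are therefore $2M$-attached. On $Y$ we have
$w=\int_{-1}^{s+1}(1_{h\le t}-1_{h+w\le t})\,dt$. Hence
\begin{align*}
\langle g,w1_Y\rangle&\le\gamma\big(3(s+2)|A|+\TV_Y(h)+\TV_Y(h+w)\big)\\
&\le\gamma(17M\tau+6|A|)=17M\gamma\TV_Y(w)+23\gamma|A|.
\end{align*}
Now replace $w$ by $u$ on $Y$. The variation along the edges leaving $Y$ grows
by at most $|A|/M$. The maximality of $w$ gives
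$\langle g,u\rangle\le17M\gamma\TV_Y(u)+40\gamma|A|\le100M\gamma|Y|$.
\end{proof}

\section{The Four Lemmas}\label{four}

In this section $L$ exceeds a large absolute constant, $G=(V,E)$ is a weighted
graph with weighted degrees at most $e^L$, and $f:V\to\R^m$ satisfies
$|f|\le1$. We assume $k:=m+1\le L$ and put $\beta=L^{-5}$. Implied constants
are absolute, and $\poly$ stands for a quantity bounded by $L^{O(1)}$.

Call a non-empty set $U$ {\bf balanced} if $\partial U\le L^4|U|$ and there
are $\theta\in\R^m$ and a flow $\varphi$ on $G[U]$ of congestion $\poly$ with
$$\sum_{x\in U}|f(x)-\theta-\dv\varphi(x)|\le e^{-L}|U|.$$

\begin{propo}\label{key}
$G$ contains a balanced set.
\end{propo}

This will follow from the Normalization, Mixing, Selection and Balancing
Lemmas, applied in that order.

\subsection{The Normalization Lemma}

For non-empty $W\subseteq V$ define a norm on $\R^k$ by
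$$N_W(v)=e^{-2L}|v|+\max_w\frac1{|W|}\sum_{x\in W}w(x)\,v\cdot(1,f(x)),$$
where $w:W\to[-1,1]$ is subject to $\TV_W(w)\le|W|$.

\begin{lemma}[The Normalization Lemma]
There is a non-empty $C\subseteq V$ with $\partial C\le|C|$ and the following
property. In every partition of $C$ with cut $\xi|C|$, the parts $W$ such that
$N_W(v)<N_C(v)/(20k)$ for some $v$ have total size $O(L^2\xi)|C|$.
\end{lemma}
\begin{proof}
Put $I(W)=\ln\int e^{-N_W(v)}dv$, and let $\mu_W$ be the probability measure
with density proportional to $e^{-N_W}$. Since
$e^{-2L}|v|\le N_W(v)\le2|v|$, any two values of $I$ differ by at most $3L^2$.
Let $C$ maximize $I(C)-3L^2\partial C/|C|$. Comparison with $V$ gives
$\partial C\le|C|$.

Consider a partition with cut $\xi|C|$, and average over its parts $W$ with
weights $|W|/|C|$. By maximality, the average of $I(W)$ is at most
$I(C)+6L^2\xi$. Pasting test functions shows that the average of $N_W$ is at
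most $(1+2\xi)N_C$. Also $\int N_C\,d\mu_C=k$. So the relative entropy
$$\mathrm{KL}(\mu_C\|\mu_W)=\int(N_W-N_C)\,d\mu_C+I(W)-I(C)\ge0$$
has average $O(L^2\xi)$.

Suppose that $N_W(v)=1$ and $N_C(v)>20k$. Let $Q=\{N_C\le10k\}$, so that
$\mu_C(Q)\ge0.9$. The sets $Q$, $Q+v$, $Q-v$ are disjoint and
$\mu_W(Q\pm v)\ge\mu_W(Q)/e$, whence $\mu_W(Q)\le0.6$. By Pinsker's inequality
the relative entropy is at least $2(0.3)^2$. Markov's inequality finishes the
proof.
\end{proof}

Fix such a set $C$. By John's theorem there is a matrix $J$ with
$|Jv|/\sqrt k\le N_C(v)\le|Jv|$ for all $v$. In particular
$\|J\|\le2\sqrt k$. Put
$$F(x)=J^{-T}(1,f(x)),\qquad Z=\{z\in\R^k:|J^Tz|\le e^{-2L}\}.$$
The ellipsoid $Z$ lies in the unit ball. For every $a:C\to[0,1]$ and every
partition of $C$ with cut $\kappa$,
\begin{equation}\label{global}
\sum_X|(aF)(X)|\le k\Big(|C|+2\kappa+\sum_X\TV_X(a)\Big),
\end{equation}
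where $X$ runs over the parts. Indeed, the left side is $\langle F,w\rangle$,
where on each part $w$ is $a$ times a fixed unit vector. Scale the $i$-th
coordinate of $w$ down to an admissible test function, and use
$N_C(J^{-1}e_i)\le1$.

\subsection{The Mixing Lemma}

We next look for clusters that can be left out independently, each having only
a tiny influence on any given vertex.

\begin{lemma}[The Mixing Lemma]
Either $C$ contains a balanced set, or there are a partition $C=B\cup P$, a
partition of $P$ into {\bf atoms}, a family of weighted paths called
{\bf outlets}, and numbers $p=\Theta(1/L)$ and $1/\beta\le M\le\poly$ such
that the following hold.
\begin{enumerate}
\item[(a)] $|P|\ge2p|C|$, and the edges of $G[C]$ leaving atoms have total
weight $O(\beta)|C|$.
\item[(b)] Each outlet starts in $P$, has at least one edge, and has all its
other vertices in $B$. The outlets through an edge $e$ weigh at most $c_e$ in
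total. Those from a given atom to a given vertex weigh at most $e^{-4L}$.
\item[(c)] Let $o(x)$ be the weight of the outlets starting at $x$. With these
ground weights, and with only the edges inside atoms, $P$ is $M$-attached.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: small parts.} Remove sets $S_1,S_2,\dots$ from $C$ until nothing
is left. Here $S_j$ is a smallest non-empty set whose boundary in the
remaining graph is at most $\beta|S_j|$. For $x\in S_j$ put
$\sigma(x)=\max_{i\le j}|S_i|$. For every $s$, the set $\{\sigma>s\}$ is what
remains just before the first removal of a set of size greater than $s$. Hence
\begin{equation}\label{sse}
\partial_CX\ge\beta\,|\{x\in X:\sigma(x)>|X|\}|\quad\text{for all }X\subseteq C.
\end{equation}
Call a subset of $S_j$ small if its size is at most $e^{-5L}|S_j|$. As long as
a part $Y$ that is not small has a subset $X$ with $|X|\le|Y|/2$ and
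$\partial_YX<\beta|X|/L$, split $X$ off. Each vertex is split off $O(L)$
times, so the final partition of $C$ has cut $O(\beta)|C|$.

On a final part that is not small, $f$ minus its mean is the divergence of a
flow of congestion $\poly$, by max-flow min-cut in each coordinate. If these
parts cover half of $C$, then one of them has $\partial Y\le4|Y|$ and is
balanced. So assume that the small parts cover half of $C$.

\emph{Step 2: paths.} Put $\nu=e^{-4L}$ and $M_1=A_1L/\beta$, where $A_1$ is a
large constant. We claim that $G[C]$ has a family of paths of total weight at
least $|C|/100$, starting in small parts, such that
\begin{itemize}
\item each vertex starts weight at most $1$;
\item each edge $e$ carries weight at most $M_1c_e$;
\item the paths from a given small part to a given vertex weigh at most $\nu$.
\end{itemize}
Otherwise, linear programming duality gives non-negative numbers $s(x)$,
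$z_A(y)$ and edge lengths $\ell_e$ with
$$\sum s(x)+M_1\sum c_e\ell_e+\nu\sum z_A(y)<|C|/100$$
and $s(x)+\mathrm{dist}_\ell(x,y)+z_A(y)\ge1$ for all small parts $A$, all
$x\in A$ and all $y\in C$.

Retain the small parts with $\nu\sum_yz_A(y)\le|A|$, and put
$A'=\{x\in A:s(x)\le1/2\}$. The sets $A'$ cover at least $|C|/3$ vertices. A
vertex $y$ within distance $1/4$ of $A'$ has $z_A(y)\ge1/4$, so there are at
most $4e^{4L}|A|$ such vertices.

Go through the retained parts in increasing order of size, carving sets out of
$C$. When $A$ is reached, let $R$ be the set of uncarved vertices, and put
$$X_r=\{y\in R:\mathrm{dist}_\ell(A',y)\le r\},\qquad
v(r)=\frac{|A|}{M_1}+\int_0^r\partial_RX_t\,dt.$$
The degree bound gives $v(1/4)\le e^{7L}v(0)$. Hence
$\partial_RX_r\le28Lv(r)$ for some $r<1/4$, and we carve out this $X_r$. The
integral in $v(r)$ is at most the sum of $c_e\ell_e$ over the edges of $G[R]$
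meeting $X_r$, and no edge is counted for two carved sets. So the carved sets
$X$ satisfy $\sum\partial_CX=O(L|C|/M_1)$.

On the other hand, each $x\in A'$ lies in a carved set of size at most
$4e^{4L}|A|<\sigma(x)$. By (\ref{sse}), $\sum\partial_CX\ge\beta|C|/3$. This
is a contradiction when $A_1$ is large, and the claim follows.

\emph{Step 3: paths that do not return.} Fix a small part $A$, and give $G[C]$
new weights. An edge $e$ receives the weight of the paths from $A$ through it,
plus $M_1c_e$ if it lies in $A$. The ground weight of $y$ is the weight of the
paths from $A$ ending at $y$. For $x\in A$ let $\mu(x)$ be the weight starting
at $x$, and let $\mu=0$ elsewhere. Let $\ell=1$ on the edges leaving $A$ and
$\ell=0$ on the others.

Lemma \ref{height} applies with constant $1$. Replace the paths from $A$ by a
path decomposition of the resulting flow, omitting the final edges to $*$.
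Part (2) of that lemma gives $\TV_A(h)\le2\partial_CA$ in the original
weights. So for some $t\in[0,1)$ the values of $\lfloor h+t\rfloor$ partition
$A$ into \emph{slices} with cut at most $2\partial_CA$. Along a new path
$\lfloor h+t\rfloor$ never increases, and it drops when the path first leaves
its slice. Thus the path never returns to its slice.

Do this for every small part. The starting weights are unchanged, each edge
carries at most $4M_1c_e$, and the bound $\nu$ becomes $2\nu$. The refined
partition of $C$ still has cut $O(\beta)|C|$.

\emph{Step 4: sampling.} The paths that never leave their slice weigh at most
$2\nu|C|$. The weighted number of times that paths cross between parts is at
most $4M_1\cdot O(\beta)|C|=O(L)|C|$. Select each slice independently with
probability $p_0$. Keep the paths that start in a selected slice, leave it,
and meet no other selected slice. Their expected weight is at least
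$p_0|C|/200-O(L)p_0^2|C|$. For suitable $p_0$ and $p$ of order $1/L$, some
selection therefore keeps weight at least $3p|C|$.

Shorten each kept path so that it begins at its last vertex in its slice, and
divide its weight by $4M_1$. These are the outlets. Let $P_0$ be the union of
the selected slices, grounded by $o$ and carrying only the edges inside
slices. For $T\subseteq P_0$, the kept paths that originally started in $T$
weigh at most $4M_1\partial^+T$.

Take $T$ from Lemma \ref{trim} with $M=4M_1/p$, and put $P=P_0\setminus T$.
Weight at most $p|C|$ started in $T$, so $|P|\ge2p|C|$. Also
$\partial^+T\le\beta|C|$. Let the atoms be the traces of the slices on $P$,
and drop the outlets starting in $T$. Then (a)--(c) hold.
\end{proof}

\subsection{The Selection Lemma}

From now on we assume the second alternative of the Mixing Lemma. An edge is
{\bf inner} if it lies in $B$ or in a single atom. Whenever a subset of $P$ is
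regarded as a grounded graph, it carries only inner edges.

For $W\subseteq C$ let $\Gamma_W$ be the following weighted graph on $W$. It
has the inner edges of $G[W]$ and, for each outlet contained in $W$, an edge
of the same weight joining the ends of that outlet. We write $\partial^*_WX$
for the boundary of $X$ in $\Gamma_W$.

A {\bf state} of $X\subseteq C$ is a set $S\subseteq X\cap P$ that is
$4M$-attached when only the outlets contained in $X$ count as ground weights.
Its {\bf cost} is the weight of the inner edges between $S$ and
$X\setminus S$. The {\bf density} of a random state $S$ is the function
$$a(x)=1\ \text{ on }X\cap B,\qquad
a(x)=\tfrac12+\tfrac12\Pr(x\in S)\ \text{ on }X\cap P.$$
Let $\cZ(X,q)$ be the set of vectors $(aF)(X)+|X|z$, where $z\in Z$ and $a$ is
the density of a random state of $X$ with expected cost at most $q$. The set
of pairs $(y,q)$ with $y\in\cZ(X,q)$ is closed and convex. Taking unions of
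states gives
\begin{equation}\label{super}
\cZ(X,q)+\cZ(W\setminus X,q')\subseteq\cZ(W,q+q'+\partial^*_WX).
\end{equation}
Put $\rho=p/(L^4M)$ and $\zeta=\beta\rho^2/(L^{13}M)$. A non-empty set
$X\subseteq W$ is {\bf slow} in $W$ if $\partial^*_WX\le\zeta|X|$.

\begin{lemma}[The Selection Lemma]
There are a non-empty $W\subseteq C$ and $\bar y\in\R^k$ such that
\begin{enumerate}
\item[(W1)] the edges of $G$ leaving $W$ and the non-inner edges of $G[W]$
weigh $O(L)|W|$;
\item[(W2)] $W\cap P$ is a state of $W$;
\item[(W3)] $|F(X)|+o(X)\le L^3(|X|+\partial^*_WX/\zeta)$ for all
$X\subseteq W$;
\item[(W4)] if $X$ is slow in $W$, then $\cZ(X,4L^3|X|)$ contains the ball of
radius $\rho|X|/4$ about $|X|\bar y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: an energy.} Put $R(X)=\max\{|y|:y\in\cZ(X,2|X|)\}$ and
$b(X)=R(X)+|F(X)|+o(X)$. Call $X$ \emph{thick} if $\cZ(X,2|X|)$ contains a
ball of radius $\rho|X|$. With $\chi(s)=\sqrt{1+|s|^2}$, define
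$$\cE(X)=\min\big\{|X|\chi(y/|X|)+q+8L^3(|X|-r/\rho)\big\}.$$
The minimum is over $y\in\R^k$, $q\ge0$ and $0\le r\le\rho|X|$ such that
$\cZ(X,q)$ contains the ball of radius $r$ about $y$. This is a convex
problem. Fix a minimizer $(y_X,q_X,r_X)$ and put $\bar y_X=y_X/|X|$.

We always have $0\le\cE(X)\le R(X)+9L^3|X|$. If $X$ is thick and
$R(X)\le2L^3|X|$, then $\cE(X)\le4L^3|X|$, and therefore
\begin{equation}\label{minimizer}
|\bar y_X|\le4L^3,\qquad q_X\le4L^3|X|,\qquad r_X\ge\rho|X|/2.
\end{equation}
Let $\emptyset\ne X\subsetneq W$. Add the minimizers for $X$ and
$W\setminus X$, and increase $q$ by $\partial^*_WX$. By (\ref{super}) the
result is feasible for $W$. The first order optimality condition at the
minimizer for $W$, together with the convexity of $\chi$, gives
\begin{equation}\label{gain}
\cE(X)+\cE(W\setminus X)+\partial^*_WX\ge\cE(W)+|X|\,\Delta(\bar y_X,\bar y_W),
\end{equation}
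where $\Delta(s,s')=\chi(s)-\chi(s')-\nabla\chi(s')\cdot(s-s')\ge0$. The
Hessian of $\chi$ is at least $\chi^{-3}$ times the identity. So
$\Delta(s,s')=\Omega(L^{-9})|s-s'|^2$ when $|s|,|s'|\le4L^3$.

\emph{Step 2: a splitting process.} We maintain a partition of $C$ into live
and dead parts, starting with the single live part $C$. A move splits a
non-empty set $X$ off a live part $W$ under one of the following rules.
\begin{enumerate}
\item[(R1)] $X\subseteq P$ and $|X|>4M\partial^*_WX$.
\item[(R2)] $b(X)>L^3(|X|+\partial^*_WX/\zeta)$.
\item[(R3)] $X$ is slow and not thick.
\item[(R4)] No subset of $W$ satisfies (R1), (R2) or (R3), $X$ is slow, and
$|\bar y_X-\bar y_W|>\rho/4$.
\end{enumerate}
Under (R1)--(R3) the set $X$ becomes dead, and $X=W$ is allowed. Under (R4) it
stays live. The rest of $W$ always stays live. The process terminates. Every
final live part $W$ satisfies (W2) and (W3), and by (\ref{minimizer}) it
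satisfies (W4) with $\bar y=\bar y_W$. It remains to find a final live part
satisfying (W1).

\emph{Step 3: little is cut.} Let $\Lambda$ be the sum of $\partial^*_WX$ over
all moves. If a move breaks an outlet, then it either separates the ends of
the outlet or cuts one of its edges inside $B$. By (b), the broken inner edges
and outlets weigh at most $2\Lambda$ in total. The final partition has cut at
most $O(\beta)|C|+\Lambda$ in $G[C]$. From (\ref{global}) and
$o(C)=O(\beta)|C|$, its parts satisfy
\begin{equation}\label{totals}
\sum b(X)=O(L)(|C|+\Lambda),\qquad\sum\cE(X)=O(L^3)(|C|+\Lambda).
\end{equation}
We bound the contribution of each rule to $\Lambda$.
\begin{itemize}
\item By (c), the union of the (R1)-sets has size at most $2M\Lambda$. So (R1)
contributes at most $\Lambda/2$.
\item By (\ref{totals}), the (R2)-sets satisfy
$\sum(|X|+\partial^*_WX/\zeta)=O(L^{-2})(|C|+\Lambda)$.
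\item (R3) contributes at most $\zeta|C|$.
\item In an (R4)-move both $X$ and $W$ satisfy (\ref{minimizer}). Summing
(\ref{gain}) over all proper splits and using (\ref{totals}), we get
$\sum|X|=O(L^{12}\rho^{-2})(|C|+\Lambda)$ for the (R4)-sets. They contribute
at most $\zeta$ times this.
\end{itemize}
Thus $\Lambda=O(\zeta L^{12}\rho^{-2})(|C|+\Lambda)$, which gives
$\Lambda\le\beta|C|/M$. In particular (R1) and (R2) kill only $O(L^{-2})|C|$
vertices.

\emph{Step 4: much of $P$ survives.} Let $X$ be an (R3)-set. Ground $X\cap P$
by the outlets contained in $X$, and apply Lemma \ref{trim} with constant
$2M$. We get $X\cap P=T\cup X'$, where $X'$ is $2M$-attached and
$\partial^+T\le|T|/(2M)$. By (c), $|T|$ is at most $2M$ times the weight of
the broken inner edges at $X$ and broken outlets starting in $X$. Hence the
sets $T$ have total size $O(M\Lambda)=O(\beta)|C|$. The sets $X'$ with
$|X'|<p|X|$ have total size at most $p|C|$.

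Suppose now that $|X'|\ge p|X|$. A convex body of width at least $\omega$ in
every direction contains a segment of length $\omega$ parallel to each axis.
Averaging these segments, it contains a cube of side $\omega/k$. As $X$ is not
thick, there is thus a unit vector $u$ in whose direction $\cZ(X,2|X|)$ has
width at most
$$2k\rho|X|\le\gamma|X'|/2,\qquad\text{where }\gamma=4/(L^3M).$$
Let $S\subseteq X'$ be $4M$-attached. Consider the random state that equals
$S$ with probability $|X'|/(|X'|+\partial_{X'}S)$ and is empty otherwise. Its
expected cost is at most $|X'|+\partial^+T\le2|X|$. Comparison with the empty
state gives
$$|u\cdot F(S)|\le\gamma(|X'|+\partial_{X'}S).$$
Varying $z\in Z$ gives $e^{-2L}|J^{-1}u|\le\gamma$. Apply Lemma \ref{detect}
to $X'$ and $g=u\cdot F$, with constant $2M$. We obtain $Y\subseteq X'$ with
$|Y|\ge|X'|/2$, $\partial_{X'}Y\le\beta|X'|$ and
$$N_Y(J^{-1}u)=O(M\gamma)=O(L^{-3})<N_C(J^{-1}u)/(20k).$$
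These sets $Y$ and the rest of $C$ form a partition with cut $O(\beta)|C|$. By
the Normalization Lemma, the corresponding sets $X'$ have total size
$O(L^2\beta)|C|$.

Altogether at most $(p+O(L^{-2}))|C|$ vertices of $P$ die. So the live parts
cover at least $p|C|/2$ vertices. The weights in (W1), summed over all parts,
are at most $\partial C+O(\beta)|C|\le2|C|$. Hence some live part satisfies
(W1).
\end{proof}

\subsection{The Balancing Lemma}

\begin{lemma}[The Balancing Lemma]
The set $W$ of the Selection Lemma contains a balanced set.
\end{lemma}
\begin{proof}
We write $\partial^*$ and $\TV^*$ for boundary and variation in $\Gamma_W$.
Applying the coarea formula to each coordinate turns (W3) into
\begin{equation}\label{coarea}
|\langle F,u\rangle|\le L^4\Big(\sum_{x\in W}|u(x)|+\TV^*(u)/\zeta\Big)
\quad\text{for all }u:W\to\R^k.
\end{equation}
By (W4) with $X=W$, the vector $J^T\bar y$ is within $e^{-2L}$ of the mean of
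$a(1,f)$ for some density $a\ge1/2$. It is therefore a positive multiple of
$(1,\theta)$ for some $|\theta|\le2$. Put $g=f-\theta$.

\emph{Step 1: a fractional solution.} We claim that there are a random state
of $W$, with density $a$ and expected cost at most $5L^3|W|$, and a flow
$\Phi$ on $\Gamma_W$ of congestion $\poly$, such that
\begin{equation}\label{fractional}
\sum_{x\in W}|a(x)g(x)-\dv\Phi(x)|\le3e^{-2L}|W|.
\end{equation}
By the minimax theorem it suffices to find, for each $\psi:W\to\R^m$ with
$|\psi|\le1$, such a random state with
\begin{equation}\label{dual}
\langle ag,\psi\rangle\le\poly\cdot\TV^*(\psi)+3e^{-2L}|W|.
\end{equation}
Put $v(x)=J(-\theta\cdot\psi(x),\psi(x))$. Then $v\cdot F=\psi\cdot g$ and
$v\cdot\bar y=0$. Moreover $|v\cdot z|\le3e^{-2L}$ for $z\in Z$, and
$\TV^*(v)\le6\sqrt k\,\TV^*(\psi)$.

Let $\xi=\rho\zeta/L^8$. We partition $W$ into cells $X$, each with a chosen
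value $v_X$ of $v$, so that
\begin{equation}\label{cells}
|v-v_X|\le\xi|v_X|\ \text{ on }X,\qquad
\sum_X|v_X|\,\partial^*X=O(k/\xi)\,\TV^*(v).
\end{equation}
To do so, let $\{v=0\}$ be one cell. Group the other vertices by the position
of $(\ln|v|,v/|v|)$ in a randomly shifted grid of cubes of diameter $\xi/4$.
An edge $xy$ with $R=\max(|v(x)|,|v(y)|)>0$ is cut with probability
$O(k/\xi)|v(x)-v(y)|/R$. When cut, it contributes at most $4R$ times its
weight to the sum. So some shift satisfies (\ref{cells}).

We choose a random state in each cell. Let $t_X$ be the contribution to
$\TV^*(v)$ of the edges with both ends in $X$. On the cell $\{v=0\}$ take the
empty state.

On any other slow cell $X$, (W4) provides a random state of expected cost at
most $4L^3|X|$ and a vector $z\in Z$ with
$$(aF)(X)+|X|z=|X|\Big(\bar y-\frac{\rho\,v_X}{4|v_X|}\Big).$$
Hence $v_X\cdot(aF)(X)\le-\rho|v_X||X|/4+3e^{-2L}|X|$. The function
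$u=a(v-v_X)1_X$ satisfies $|u|\le\xi|v_X|$ and
$$\TV^*(u)\le t_X+\xi|v_X|\big(\partial^*X+o(X)+4L^3|X|\big)
\le t_X+7L^3\xi|v_X||X|.$$
By (\ref{coarea}), $\langle F,u\rangle\le8\rho|v_X||X|/L+L^4t_X/\zeta$. So the
cell contributes at most $3e^{-2L}|X|+\poly\cdot t_X$ to
$\langle ag,\psi\rangle$.

On a cell $X$ that is not slow, take the empty state. By (W3), both $|X|$ and
$o(X)$ are at most $\poly\cdot\partial^*X$. Applying (\ref{coarea}) to
$u=av1_X$ bounds the contribution of the cell by
$\poly\cdot(t_X+|v_X|\partial^*X)$.

The union of these random states has expected cost at most
$(4L^3+\zeta)|W|$. Summing over the cells and using (\ref{cells}) proves
(\ref{dual}), and hence the claim.

\emph{Step 2: rounding.} Say that an edge of $\Gamma_W$ belongs to an atom if
it has an end in that atom. For each state $S$ of $W$ fix a flow $\Psi_S$ of
congestion $12M$ with divergence $g$ on $S$, using only inner edges within $S$
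and outlet edges starting in $S$. It exists because $S$ is $4M$-attached and
$|g|\le3$.

We construct a random set $U$ and a flow $\varphi$. Put $W\cap B$ into $U$,
and let $\varphi=\Phi$ on the edges inside $W\cap B$. For each atom $A$
independently, toss a fair coin.
\begin{itemize}
\item On heads, put $A\cap W$ into $U$ and let $\varphi=2\Phi-\E\Psi_S$ on the
edges belonging to $A$.
\item On tails, draw a fresh copy $S$ of the random state, put $A\cap S$ into
$U$, and let $\varphi=\Psi_S$ on the edges belonging to $A$.
\end{itemize}
Then $\E\varphi=\Phi$. Sending the flow of each outlet edge along the outlet
itself turns $\varphi$ into a flow on $G[U]$. By (b) its congestion is
$\poly$.

Write $\mathrm{err}=\sum_{x\in U}|g(x)-\dv\varphi(x)|$. At a vertex of
$U\cap P$, the difference $g-\dv\varphi$ equals $2(ag-\dv\Phi)$ on heads and
$0$ on tails. At $y\in W\cap B$ it equals $ag-\dv\Phi$ plus a sum of
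independent mean zero vectors, one for each atom $A$. The vector for $A$ has
length at most $\poly\cdot o_A(y)$, where $o_A(y)\le e^{-4L}$ is the weight of
the outlets in $W$ from $A$ to $y$. The expected length of the sum is thus at
most $\poly\cdot e^{-2L}(\sum_Ao_A(y))^{1/2}$.

Since $o(W)\le L^3|W|$, Cauchy--Schwarz and (\ref{fractional}) give
$\E\,\mathrm{err}\le\poly\cdot e^{-2L}|W|$. By (W1) and the bound on the cost,
$\E\,\partial U=O(L^3)|W|$. Finally $\E|U|\ge|W|/2$. So
$|U|-e^L\mathrm{err}-L^{-4}\partial U$ has positive expectation. Any outcome
for which it is positive gives a balanced set.
\end{proof}

This completes the proof of Proposition \ref{key}.

\section{The proof of Theorems \ref{main} and \ref{general}}\label{proofsec}

We return to unweighted graphs, and write $e(S,T)$ for the number of edges
between $S$ and $T$.

\begin{lemma}\label{piece}
In the setting of Theorem \ref{general}, there are a non-empty $U\subseteq V$
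and $\theta\in\R^m$ such that for all $S\subseteq U$,
\begin{equation}\label{hered}
|(f-\theta)(S)|+\frac\de\eta\,e(S,V\setminus U)\le\de|S|+t\,\partial_US.
\end{equation}
\end{lemma}
\begin{proof}
Let $L$ be a large constant multiple of $m+\log(d/\eta\de)$, and give each
edge weight $4L^4/\eta$. Proposition \ref{key} yields a set $U_0$ left by at
most $\eta|U_0|/4$ edges, a vector $\theta$, and a flow $\varphi$ on $G[U_0]$
with $|\varphi|\le t_0=L^{O(1)}/\eta$ and
$\sum_{U_0}|f-\theta-\dv\varphi|\le\de|U_0|/4$. Put $t=2t_0+1/\eta$.

Start with $U=U_0$, and remove sets $S_1,S_2,\dots$ violating (\ref{hered})
for the current $U$, as long as there are any. Let $b$ be the sum of the
numbers $\partial_US_i$ at the times of removal. Adding the violated
inequalities gives
$$\de\sum|S_i|+tb\le\frac{\de|U_0|}4+2t_0b+
\frac\de\eta\Big(\frac{\eta|U_0|}4+b\Big).$$
So at most half of $U_0$ is removed.
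\end{proof}

Taking $S=U$ shows that at most $\eta|U|$ edges leave $U$. Removing $U$ and
repeating in the remaining graph proves Theorem \ref{general}.

For Theorem \ref{main} we remove pieces in the same way. We use
$\de_1=\de/(16\sqrt m)$ in place of $\de$, and $\eta=\de_1/D$. At each stage
let $f_i(x)=2^{-i}$ if the $r_i$-ball of $x$ in the remaining graph $G'$ is
$\alpha_i$, and let $f_i(x)=0$ otherwise. For a graph $H$ write
$\pi(H)=(2^{-i}p_H(\alpha_i))_{i\le m}$.

Let $U$ be the piece found in $G'$, and let $\emptyset\ne S\subseteq U$. The
$r$-balls of $x\in S$ in $G'$ and in $G[S]$ agree unless $x$ is within
distance $r-1$ of a vertex of $S$ that has a neighbour in $G'$ outside $S$.
Each edge leaving $S$ accounts for at most $d^r$ such vertices $x$. By
(\ref{hered}),
\begin{align*}
|S|\,\|\pi(G[S])-\theta\|_1
&\le\sqrt m\,|(f-\theta)(S)|+D\big(e(S,V(G')\setminus U)+\partial_US\big)\\
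&\le\de|S|/16+t_1\partial_US,
\end{align*}
where $t_1=\sqrt m\,t+D\le(D/\de)\log^{O(1)}(D/\de)$.

Round each coordinate of $\pi(G[U])$ down to a multiple of $\de/(16m)$, and
call the result the type $q$ of $U$. There are at most
$K=\lceil16m/\de\rceil^m$ types. Since $\|\theta-q\|_1\le\de/8$,
\begin{equation}\label{type}
|S|\,\|\pi(G[S])-q\|_1\le3\de|S|/16+t_1\partial_US.
\end{equation}
Delete the edges between different pieces, and let $G_q$ be the disjoint union
of the pieces of type $q$. By the triangle inequality, (\ref{type}) extends to
all vertex sets $S$ of $G_q$, with spanned subgraphs and boundaries taken in
$G_q$. The indices $i>m$ contribute at most $\de/8$ to $d_s$. Therefore
$$d_s(G_q,G_q[S])\le\frac\de2+t_1\frac{\partial_{G_q}S}{|S|}.$$
So $G_q$ is $(\ep,\lambda,\de)$-quasihomogeneous whenever
$\ep\le\lambda\de/(2t_1)$.

Finally, move every $G_q$ with at most $\de n/(10dK)$ vertices into
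$G_\emptyset$ and delete its edges. Then $G_\emptyset$ has at most
$\de n/(10d)$ vertices. In total we have deleted at most
$\eta n+\de n/20\le\de n/2\le\de|E(G)|$ edges. \qed

\section{The Sharpness Theorem}

Let $\alpha_i$ be the $1$-ball consisting of a root with two non-adjacent
neighbours, and put $\omega=2^{-i}$. In a forest, $p_G(\alpha_i)$ is the
proportion of vertices of degree two.

\begin{theorem}\label{sharp}
Let $d\ge3$, $0<\lambda\le1/2$, and let $\de$ be sufficiently small in terms
of $\omega$. Put $\ep=5000\lambda\de^2/\omega$. For every $K$ there are
arbitrarily large trees $G\in\Gd$ that cannot be split, by deleting at most
$\de|E(G)|$ edges, into an edgeless graph and at most $K$ graphs that are
$(\ep,\lambda,\de)$-quasihomogeneous.
\end{theorem}
\begin{proof}
Let $\ell=\lfloor1/(20\de)\rfloor$. A \emph{block} is a path on $3\ell$
vertices with a leaf attached to each of the first $\ell$. The last $2\ell$
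vertices of the path form its \emph{tail}. Join blocks end to end to get a
tree $G$ on $n$ vertices, with $n$ large in terms of all the parameters.

Consider a splitting as in the statement. Call a block intact if it is neither
first nor last and meets no deleted edge. The other blocks cover at most
$4\ell(2\de n+2)\le n/2$ vertices. So one of the $K$ graphs, say $H$, has
$n'\ge n/(4K)$ vertices, at least a quarter of which lie in intact blocks.

Divide $V(H)$ along runs of consecutive blocks into sets of size between
$2\lambda n'$ and $5\lambda n'$. One of these sets, $S$, has at least a
quarter of its vertices in intact blocks. Thus it contains at least
$|S|/(16\ell)$ intact blocks, and at most two edges of $H$ leave it.

Form $S'$ by removing from $S$ the tails of
$j=\lceil20\de|S|/(\omega\ell)\rceil$ intact blocks. Both $S$ and $S'$ have at
least $\lambda n'$ vertices, and each is left by at most $2+2j\le\ep n'$ edges
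of $H$.

Let $Q$ and $Q'$ count the vertices of degree other than two in $H[S]$ and
$H[S']$. Counting leaves gives $Q\ge|S|/16$, and $Q'\ge Q-4j$. Hence
$$\frac{Q'}{|S'|}-\frac Q{|S|}=\frac{Q'-Q+2\ell jQ/|S|}{|S'|}
\ge\frac{\ell j}{9|S|}>\frac{2\de}\omega.$$
So $d_s(H[S],H[S'])>2\de$, and one of these two graphs is at distance more
than $\de$ from $H$. This is a contradiction.
\end{proof}

\noindent{\bf Note:} Two questions remain open. We do not know whether a
logarithmic factor is needed in Theorem \ref{main}. Also,
\cite[Theorem 1(2)]{EL} states that statistically close graphs have close
partitions, and we have not proved this for the value of $\ep$ obtained here.

\end{document}
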